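\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}

\title{Counting elevations and omnipotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Wilton's theorem that the orders of independent infinite-order elements of a Fuchsian group can be prescribed in finite quotients, up to a common factor. The proof is a dimension count in the homology of a finite cover of a surface, and the only separability property that it assumes is residual finiteness.
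\end{abstract}

\section{Introduction}

\begin{defn}
Infinite-order elements $a_1,\ldots,a_l$ of a group $G$ are \emph{independent} if, for $i\neq j$, no conjugate of $a_i$ commutes with $a_j$. We call $G$ \emph{omnipotent} if every such list admits a positive integer $K$ with the following property: for all positive integers $p_1,\ldots,p_l$, there is a finite quotient of $G$ in which each $a_i$ has order $Kp_i$.
\end{defn}

Omnipotence was introduced by Wise, who established it for free groups \cite{wise}. Bajpai proved it for hyperbolic surface groups \cite{bajpai}, and Wilton for Fuchsian groups of the first type \cite[Theorem 4.3]{wilton}. Our purpose is to give a simpler proof of this last result, which appears below as Theorem \ref{t: main}.

The difficulty is homological. Given distinct closed geodesics $\alpha,\beta_1,\ldots,\beta_k$ on a surface, one needs a finite cover in which some elevation of $\alpha$ lies outside the span of the elevations of the $\beta_j$. Wilton first arranges that no elevation of $\alpha$ is homologous to an elevation of any $\beta_j$. For this he uses Scott's theorem on subgroup separability \cite{scott}, Niblo's theorem on double cosets \cite{niblo}, an induction on intersection numbers and a family of double covers. He then passes to a cyclic cover in which $\alpha$ lifts and the $\beta_j$ unwrap, and concludes with the transfer map.

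Later proofs apply to all virtually special hyperbolic groups, but they need much more. One rests on Wise's Malnormal Special Quotient Theorem \cite{hierarchy}. Another, due to Shepherd \cite{shepherd}, uses canonical completions of cube complexes and the separability of triple cosets. The argument of Bridson and Wilton \cite[Section 4]{bw} concerns virtually free groups, and takes Wise's result on covers of graphs as its input.

We keep Wilton's idea of a cover in which $\alpha$ lifts and the $\beta_j$ unwrap, but we do not ask it to be cyclic, and we replace the transfer by a count. In such a cover $\alpha$ has many elevations and the $\beta_j$ have few. If $\alpha$ is simple then its elevations satisfy few linear relations, so they cannot all fit into the span of the others (Proposition \ref{p: count}). There is then no need to distinguish the curves in homology beforehand, which was the hard step. It is enough to kill $\alpha$ in a free group while the $\beta_j$ survive, and the dual graph of a pants decomposition does this after passing to a cover (Proposition \ref{p: graph}). Neither Scott's theorem nor Niblo's is used, and Wise's theorem on free groups is a consequence rather than an ingredient.

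The remaining ideas are not new. Lemma \ref{l: criterion} is the criterion of \cite{wise}, \cite[Lemma 2.6]{wilton} and \cite{bw}, written without wreath products, and our passage to finite extensions follows \cite{wilton,bw}. Lemma \ref{l: lines} is the familiar separability of centralizers in residually finite groups. Boggi and Zalesskii use the same fact to make elevations simple \cite{bz1}, and they show that curves can be told apart by the spans of their elevations \cite{bz1,bz2}. The use of the dual graph is a geometric form of Baumslag's argument for amalgamated products \cite{baumslag}. To our knowledge, maps onto graphs are also the main tool of \cite{bajpai}, although we have not compared the arguments in detail.

Besides elementary facts about hyperbolic surfaces and Fuchsian groups \cite{fm,katok}, we assume only Selberg's Lemma and the residual finiteness of free groups and surface groups \cite{hempel}. The last section, which is not needed for the main theorem, recovers the other application in \cite{wilton}, a theorem of Stebe on conjugacy. We write $x^g=g^{-1}xg$, and $o(x)$ for the order of $x$.

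\section{Virtual homomorphisms and finite quotients}

\begin{defn}
An element $a$ of a group $G$ is \emph{isolated} from a subset $B\subset G$ if there are a finite-index subgroup $H$ of $G$ and a homomorphism $\phi:H\to\Z$ that is non-zero on $H\cap\langle a\rangle$ but vanishes on $H\cap\langle b^g\rangle$ for all $b\in B$ and $g\in G$.
\end{defn}

\begin{lem}\label{l: criterion}
Let $a_1,\ldots,a_l\in G$, and suppose that each $a_i$ is isolated from $\{a_j\mid j\neq i\}$. Then there is a positive integer $K$ such that, for all positive integers $p_1,\ldots,p_l$, some finite quotient $\eta:G\to Q$ satisfies $o(\eta(a_i))=Kp_i$ for every $i$.
\end{lem}
\begin{pf}
Let $\phi_i:H_i\to\Z$ isolate $a_i$, and choose a finite-index normal subgroup $N\lhd G$ contained in every $H_i$. Put $K=[G:N]$. Let $m_i$ be the order of $a_i$ in $G/N$, and let $d_i>0$ be the greatest common divisor of the integers $\phi_i((a_i^{m_i})^g)$ for $g\in G$. Given the $p_i$, set $n_i=Kp_i/m_i$ and
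\[
M=\{x\in N\mid \phi_i(x^g)\equiv 0 \bmod d_in_i\ \text{ for all $i$ and all $g\in G$}\}.
\]
This is a normal subgroup of $G$. It has finite index because, for $x\in N$, the integer $\phi_i(x^g)$ depends on $g$ only through the coset $gN$.

The powers of $a_i$ that lie in $N$ are the elements $a_i^{m_iu}$ with $u\in\Z$. These satisfy the congruences for $\phi_j$ whenever $j\neq i$, and they satisfy those for $\phi_i$ exactly when $d_in_i$ divides $d_iu$. So $a_i$ has order $m_in_i=Kp_i$ in $G/M$.
\end{pf}

\section{Counting elevations}

In this section $\Sigma=S\backslash\Hyp^2$ is a closed, orientable hyperbolic surface with fundamental group $S$, and all covers are connected. By a \emph{curve} we mean an unoriented closed geodesic, traversed once. A \emph{lift} of a curve is a geodesic line in $\Hyp^2$ that projects onto it. The lifts of a curve form one $S$-orbit, and each has infinite cyclic stabilizer. An \emph{elevation} of a curve to a finite cover is a curve in that cover that projects onto it.

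A curve determines a conjugacy class in the fundamental group up to inversion, and a homology class up to sign. These ambiguities will never matter.

\begin{lem}\label{l: lines}
Let $\mathcal{L}$ be a set of pairs $(\ell,\ell')$ of distinct lines, each line being a lift of some curve on $\Sigma$. If $\mathcal{L}$ consists of finitely many $S$-orbits, then there is a finite cover of $\Sigma$ in which the two lines of every pair project to different curves.
\end{lem}
\begin{pf}
We may discard the pairs whose lines already project to different curves on $\Sigma$. Represent each remaining orbit by a pair $(\ell,h\ell)$ with $h\in S$, and let $c$ generate the stabilizer of $\ell$. The elements $c$ and $hch^{-1}$ have different axes, so $c$ and $h$ do not commute. By residual finiteness there is a finite-index normal subgroup $N\lhd S$ such that, for each of the finitely many representatives, $c$ and $h$ do not commute modulo $N$. Then $h\notin N\langle c\rangle$, which says that $\ell$ and $h\ell$ lie in different $N$-orbits. Since $N$ is normal, so do $g\ell$ and $gh\ell$ for every $g\in S$. The cover is $N\backslash\Hyp^2$.
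\end{pf}

We apply the lemma twice. The first application is a well-known special case of Scott's theorem.

\begin{cor}\label{c: simple}
Given finitely many curves on $\Sigma$, there is a finite cover in which all their elevations are simple.
\end{cor}
\begin{pf}
The curves have finitely many intersections and self-intersections, so the pairs of lifts that cross form finitely many $S$-orbits. Apply Lemma \ref{l: lines} to these pairs. A self-intersection of an elevation would give two crossing lifts that both project to it.
\end{pf}

The second application provides a map to a free group.

\begin{prop}\label{p: graph}
Let $\alpha,\beta_1,\ldots,\beta_k$ be distinct simple curves on $\Sigma$. There are a finite cover $\Sigma'\to\Sigma$ and a homomorphism from $\pi_1(\Sigma')$ to a free group that kills every elevation of $\alpha$ but no elevation of any $\beta_j$.
\end{prop}
\begin{pf}
Extend $\alpha$ to a geodesic pants decomposition $P$. We can arrange that no $\beta_j$ is a component of $P$. Indeed, deleting such a component leaves a one-holed torus or a four-holed sphere, and any of the infinitely many simple curves in its interior can serve as a replacement. As $P$ is a maximal family of disjoint simple curves, every $\beta_j$ now crosses $P$.

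Consider the pairs of lifts of components of $P$ that are crossed consecutively by a lift of some $\beta_j$. The two lines in such a pair are distinct, because two geodesics in $\Hyp^2$ cross at most once. The pairs form finitely many $S$-orbits, because $P$ cuts the $\beta_j$ into finitely many arcs. Let $\Sigma'$ be the cover given by Lemma \ref{l: lines}, and let $P'\subset\Sigma'$ be the preimage of $P$. Then an elevation of $\beta_j$ never crosses the same component of $P'$ twice in succession.

Let $X$ be the dual graph of $P'$, with a vertex for each component of $\Sigma'\smallsetminus P'$ and an edge for each component of $P'$. The usual map $\Sigma'\to X$ collapses a collar of each component of $P'$ onto its edge, and the rest of $\Sigma'$ to the vertices. Every elevation of $\alpha$ is a component of $P'$, and so is sent to a point. The image of an elevation of $\beta_j$ is homotopic to the closed edge path that records its crossings with $P'$. This path is non-empty and its cyclically consecutive edges are distinct, so it is not null-homotopic. Thus $\pi_1(\Sigma')\to\pi_1(X)$ has the stated properties.
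\end{pf}

We come to the count.

\begin{prop}\label{p: count}
Let $\alpha,\beta_1,\ldots,\beta_k$ be distinct curves on $\Sigma$. There are a finite cover $\hat{\Sigma}\to\Sigma$ and an elevation of $\alpha$ whose class in $H_1(\hat{\Sigma};\Q)$ is not in the span of the elevations of the $\beta_j$.
\end{prop}
\begin{pf}
Pass to the cover of Corollary \ref{c: simple}, replacing $\alpha$ by one of its elevations and the $\beta_j$ by all of theirs. We may therefore assume that the curves are simple. Every component of $\Sigma\smallsetminus\alpha$ has positive genus, and so contains a simple curve. Adding curves to the list of $\beta_j$ only strengthens the conclusion, so we may also assume that each of these components contains some $\beta_j$.

Take the cover $\Sigma'$ and the homomorphism of Proposition \ref{p: graph}, and let $n$ be the total number of elevations of the $\beta_j$ to $\Sigma'$. Free groups are torsion-free and residually finite. Hence $\pi_1(\Sigma')$ has a finite quotient $Q$ in which these $n$ curves all have order greater than $2n$, while the elevations of $\alpha$ are trivial. Let $\hat{\Sigma}\to\Sigma'$ be the corresponding regular cover. A curve on $\Sigma'$ that has order $e$ in $Q$ has $|Q|/e$ elevations to $\hat{\Sigma}$. So if $\alpha$ has $t$ elevations to $\hat{\Sigma}$, and the $\beta_j$ have $s$ in total, then
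\[
t\geq |Q|>2s.
\]

The preimage $A\subset\hat{\Sigma}$ of $\alpha$ consists of $t$ disjoint simple curves. Each component of $\hat{\Sigma}\smallsetminus A$ covers a component of $\Sigma\smallsetminus\alpha$, and therefore contains an elevation of some $\beta_j$. So the number $r$ of these components is at most $s$. In the exact sequence
\[
H_2(\hat{\Sigma},A;\Q)\to H_1(A;\Q)\to H_1(\hat{\Sigma};\Q)
\]
the first term has dimension $r$ and the second has dimension $t$. The elevations of $\alpha$ therefore span a subspace of dimension at least $t-r\geq t-s>s$. They cannot all lie in the span of the $s$ elevations of the $\beta_j$.
\end{pf}

\section{Omnipotence}

We now translate Proposition \ref{p: count} into group theory. Free groups are retracts of closed surface groups, so cusps and boundary components need no separate argument.

\begin{prop}\label{p: isolated}
Suppose that $\Gamma$ has a finite-index subgroup that is either free of finite rank or the fundamental group of a closed, orientable hyperbolic surface. Let $a\in\Gamma$ have infinite order, and let $B\subset\Gamma$ be a finite set of infinite-order elements. If no non-zero power of $a$ is conjugate to a power of an element of $B$, then $a$ is isolated from $B$.
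\end{prop}
\begin{pf}
Suppose first that $\Gamma=S=\pi_1(\Sigma)$, with $\Sigma$ closed, orientable and hyperbolic. The axis of $a$ projects to a curve $\alpha$, and the axes of the elements of $B$ project to curves $\beta_j$, which differ from $\alpha$ by hypothesis. Proposition \ref{p: count} gives a cover $\hat{\Sigma}=H\backslash\Hyp^2$, an elevation $\hat{\alpha}$ of $\alpha$, and a linear functional on $H_1(\hat{\Sigma};\Q)$ that kills all elevations of the $\beta_j$ but not $\hat{\alpha}$. After conjugating $H$, we may assume that the axis of $a$ projects to $\hat{\alpha}$. Clearing denominators turns the functional into a homomorphism $\phi:H\to\Z$. A generator of $H\cap\langle a\rangle$ represents a non-zero multiple of $\hat{\alpha}$, and an element of $H\cap\langle b^g\rangle$ represents a multiple of an elevation of some $\beta_j$. So $\phi$ isolates $a$ from $B$.

In general, let $\Gamma_0\lhd\Gamma$ be a free or surface subgroup as in the statement, of index $m$, and let $T$ be a set of coset representatives. Then $\Gamma_0$ is a retract of a group $S$ of the kind just treated. Indeed, the free group on $x_1,\ldots,x_r$ is a retract of
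\[
\langle x_1,y_1,\ldots,x_n,y_n\mid [x_1,y_1]\cdots[x_n,y_n]\rangle,\qquad n=\max(r,2),
\]
by the map that kills the other generators. Put
\[
B'=\{(b^m)^t\mid b\in B,\ t\in T\}\subset\Gamma_0.
\]
No non-zero power of $a^m$ is conjugate in $S$ to a power of an element of $B'$, since the retraction would make them conjugate in $\Gamma_0$. By the first case, some $\phi:H\to\Z$ isolates $a^m$ from $B'$ in $S$.

The subgroup $H_0=H\cap\Gamma_0$ has finite index in $\Gamma$, and $\phi$ is non-zero on $H_0\cap\langle a\rangle$. If $x\in H_0\cap\langle b^g\rangle$ with $b\in B$ and $g\in\Gamma$, then $x^m$ is conjugate in $\Gamma_0$ to a power of an element of $B'$, and so $\phi(x)=0$. Thus $\phi|_{H_0}$ isolates $a$ from $B$ in $\Gamma$.
\end{pf}

Recall that a Fuchsian group $\Gamma$ is \emph{of the first type} if $\Gamma\backslash\Hyp^2$ has finite area. Such a group is finitely generated, so by Selberg's Lemma it has a torsion-free subgroup of finite index. That subgroup is the fundamental group of an orientable hyperbolic surface of finite type, and hence Proposition \ref{p: isolated} applies to $\Gamma$. Recall also that the centralizer of an infinite-order element $a\in\Gamma$ is infinite cyclic, and equals the centralizer of any non-zero power of $a$ \cite[Section 2.3]{katok}.

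\begin{thm}[Wilton \cite{wilton}]\label{t: main}
Let $a_1,\ldots,a_l$ be independent infinite-order elements of a Fuchsian group $\Gamma$ of the first type. There is a positive integer $K$ such that, for all positive integers $p_1,\ldots,p_l$, some homomorphism $\eta$ from $\Gamma$ to a finite group satisfies
\[
o(\eta(a_i))=Kp_i
\]
for $i=1,\ldots,l$.
\end{thm}
\begin{pf}
If a non-zero power of $a_i$ equals a power of $a_j^g$, then $a_i$ and $a_j^g$ have the same centralizer, so they commute and $i=j$. By Proposition \ref{p: isolated}, each $a_i$ is therefore isolated from the others, and Lemma \ref{l: criterion} completes the proof.
\end{pf}

\begin{cor}[Wise \cite{wise}, Bajpai \cite{bajpai}]
The fundamental group of a compact hyperbolic surface, which may be non-orientable or have geodesic boundary, is omnipotent. In particular, so is every non-abelian free group of finite rank.
\end{cor}
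\begin{pf}
Two non-trivial elements with a common non-zero power share an axis. The stabilizer of that axis is cyclic, so they commute. Now apply Proposition \ref{p: isolated} and Lemma \ref{l: criterion} as before.
\end{pf}

\section{Conjugacy separability}

Stebe's theorem follows by applying Theorem \ref{t: main} to a subgroup of finite index.

\begin{thm}[Stebe \cite{stebe}]
Let $a$ and $b$ be non-conjugate elements of a Fuchsian group $\Gamma$ of the first type, with $a$ of infinite order. Then $a$ and $b$ have non-conjugate images in some finite quotient of $\Gamma$.
\end{thm}
\begin{pf}
Proposition \ref{p: isolated}, with $B$ empty, gives a subgroup $N$ of finite index $m$ and a homomorphism $\phi:N\to\Z$ that is non-zero on $N\cap\langle a\rangle$. We may take $N$ to be normal. Let $T$ be a set of coset representatives, and put $x=a^m$ and $y_t=(b^m)^t$ for $t\in T$. We claim that, for each $t$, the images of $x$ and $y_t$ are non-conjugate in some finite quotient of $N$.

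If $\phi(x)\neq\phi(y_t)$, reduce $\phi$ modulo a large integer. Otherwise $\phi(y_t)=\phi(x)\neq0$, so $y_t$ has infinite order. Suppose that $y_t^h$ commutes with $x$ for some $h\in N$. Then $a=c^p$ and $b^{th}=c^q$, where $c$ generates the centralizer of $a$. It follows that $p\phi(c^m)=q\phi(c^m)\neq0$, so $a=b^{th}$, a contradiction. Hence $x$ and $y_t$ are independent in $N$, and Theorem \ref{t: main} gives them different orders in a finite quotient of $N$. This proves the claim.

Choose a finite-index normal subgroup $M\lhd\Gamma$ contained in the kernels of these finitely many quotients. If $a$ and $b$ were conjugate in $\Gamma/M$, then $x$ would be conjugate to some $y_t$ in $N/M$, contrary to the choice of $M$.
\end{pf}

\end{document}
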